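# Generalized tensor transforms with polylogarithmically many gates per factor

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized tensor transform (GTT) of Shukla and Vedula is $G_N=W^{\otimes n}$, where $W$ is a $b\times b$ unitary and $N=b^n$. Their quantum algorithm uses $n=\log_bN$ qudit gates. Synthesizing these separately takes $\Theta(nb^2)$ two-qubit gates in the worst case. We show that the cost per factor can be made exponentially smaller. For every $W$, the transform has an exact circuit with $O(n\log^3b\,(\log\log b)^3)+b^{O(\log b\log\log b)}$ two-qubit gates. The leading term is optimal up to a factor $(\log b)^{2+o(1)}$. This answers a question of Kretschmer on quantum mass production.

We also show that polynomially many factors already give a large saving: for every fixed $\varepsilon>0$, there is an exact circuit with $O(nb^{\varepsilon})+\mathrm{poly}(b)$ gates. The proofs extend OpenAI's feedback reduction for unitary synthesis to block matrices. They combine it with a procedure that repairs the few failed factors in a large batch. Both bounds carry over to GTT-based filtering and state compression.

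## 1 Introduction

Tensor powers of a unitary matrix include the Walsh–Hadamard transform and multidimensional Fourier transforms. Shukla and Vedula [1] propose tuning the base matrix $W$ to the data. They compute $G_N=W^{\otimes n}$ with $O(Nb\log_bN)$ classical operations or with $O(\log_bN)$ quantum gates.

This paper improves the quantum algorithm. Its dependence on $n$ is optimal, since every qudit must be touched. Its dependence on $b$ is hidden by counting $W$ as a single gate, and we reduce that dependence from quadratic to polylogarithmic.

### 1.1 Background and motivation

We store each qudit in $m=\lceil\log b\rceil$ qubits and extend $W$ by the identity. Logarithms are binary. Let $\mathrm{size}(G)$ be the least number of arbitrary one- and two-qubit gates that implement $G$ exactly. Ancillas must start and end in $|0\rangle$, and there are no measurements.

A single base matrix needs $\Theta(b^2)$ gates in the worst case [2]. Many parallel copies can cost less per copy, a phenomenon called *mass production*. Kretschmer [3] showed that $2^{o(m/\log m)}$ copies cost $O(b^2)$ gates in total, which is $b^{2-o(1)}$ per copy. For Boolean functions on $m$ bits, the limiting cost per copy is polynomial in $m$ [4]. Kretschmer left open whether this holds for quantum circuits. Recently Sun [5] approximated $W^{\otimes n}$ with $\widetilde O(b^2+nb)$ Clifford+T gates, given a phase-gradient state.

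Further bounds follow from *unitary synthesis*, in which $W$ is approximated by querying a classical table. Sorting answers $n$ parallel queries at a cost nearly linear in $n$ plus the table size. Rosenthal's algorithm [6] then gives $\widetilde O(\sqrt b)$ gates per factor once $n$ is polynomially large in $b$.

OpenAI [7] found a synthesis algorithm with $\mathrm{poly}(m)$ gates and queries, and [8] lowers the number of queries to $O(m)$. Combining [7] with sorting gives approximate circuits with $\mathrm{poly}(m)$ gates per factor for very large $n$. We regard that combination as routine and do not claim it. The construction in [7] has order $m^3$ levels, each of which lengthens the table address, so its table is superpolynomial in $b$.

### 1.2 Main result and method

**Theorem 1.1.** There are absolute constants $C$ and $q_0$ such that the following hold for every unitary $W$ on $m\ge2$ qubits and every $n\ge1$.

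(a) $\mathrm{size}(W^{\otimes n})\le C\,n\,m^3\log^3m+2^{Cm^2\log m}$.

(b) For every integer $q$ with $q_0\le q\le m$,
$$\mathrm{size}(W^{\otimes n})\le C\,n\,m^4q^{4m/q}+2^{Cmq\log q}.$$

(c) For $0<\varepsilon\le1/2$,
$$\mathrm{size}(W^{\otimes n})\le O_\varepsilon(nb^{\varepsilon})+b^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}.$$

The Walsh–Hadamard transform acts on all $nm$ qubits and so needs at least $nm/2$ gates. The leading term of (a) is therefore within $O(m^2\log^3m)$ of optimal.

| Method | Gates per factor | Factors needed | Exact |
|---|---|---|---|
| Separate synthesis [1, 2] | $O(b^2)$ | $1$ | yes |
| Kretschmer [3] | $b^{2-o(1)}$ | $b^{o(1)}$ | yes |
| Sun [5] | $\widetilde O(b)$ | $b$ | no |
| Rosenthal [6] with sorting | $\widetilde O(\sqrt b)$ | $\mathrm{poly}(b)$ | no |
| OpenAI [7] with sorting | $\mathrm{poly}(m)$ | $2^{\mathrm{poly}(m)}$ | no |
| **Theorem 1.1(c)** | $O(b^\varepsilon)$ | $\mathrm{poly}(b)$ | yes |
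| **Theorem 1.1(a)** | $O(m^3\log^3m)$ | $2^{O(m^2\log m)}$ | yes |

We take three ideas from [7]: a feedback loop with seed-dependent phases, a pair of forward and backward encoders, and erasure of the input index using the multiset recorded by a Fourier frequency. We add the following.

1. *Halving for block matrices.* In [7], a preconditioner chosen for the target allows a $\Theta(1/m^2)$ fraction of the dimension to be removed. We remove half with a fixed projector, and our estimates hold for blocks of any size. The phases then need to involve only $q$ qubits, so the seed has $O(q\log q)$ bits. This gives the polynomial additive term in (c).
2. *Batch repair.* Amplitude amplification at each level would triple the cost per level. Repairing only the factors that failed multiplies it by $1+O(1/q)$.
3. *Nested sorting.* Each level sorts the factors by its own seed only. After repair, it has no workspace from deeper levels to move. This gives the exponent 3 in (a).

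### 1.3 Applications in quantum computing

The filtering and compression procedures of [1] consist of a GTT, an inverse GTT and simple reversible operations. Theorem 1.1 lowers their elementary gate counts. It also covers tensor products that use several base matrices.

### A brief outline

Section 2 expresses a unitary exactly through unitaries of at most half its dimension. Section 3 turns this expansion into circuits and proves Theorem 1.1. Section 4 gives the applications, and Section 5 concludes.

## 2 Halving the base matrix

### 2.1 Notation

Fix integers $\ell\ge1$ and $d=2^g\ge16\ell^2$, and a power of two $L\ge2\ell$. Let $U$ be a unitary on $\mathbb C^d\otimes\mathcal H$, where $\mathcal H$ consists of $r\ge0$ qubits, and put $s=g+r$. We view operators on this space as $d\times d$ block matrices. Norms of operators are spectral norms.

Let $H$ be the normalized Walsh–Hadamard matrix of order $d$, and define the complementary projectors
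$$P=\tfrac12(I-H)\otimes I,\qquad Q=\tfrac12(I+H)\otimes I .$$
A fixed circuit $T$ with $O(g)$ gates satisfies $TPT^\dagger=|1\rangle\langle1|\otimes I$. It diagonalizes each one-qubit Hadamard gate and then adds the other $g-1$ bits to the first. Through $T$ we identify the range of $P$ with $s-1$ qubits.

Bose and Chowla [9] proved that, for a prime power $d$ and $h\ge2$, there are integers $\gamma_0,\dots,\gamma_{d-1}\in[1,d^h)$ such that different multisets of $h$ indices have different sums. Take $h=2\ell+1$, and let $R$ be the least power of two above $hd^h$. Write $\gamma(\mu)=\sum_{j\in\mu}\gamma_j$. By padding, different multisets of any common size at most $h$ have different values of $\gamma(\mu)$ modulo $R$.

### 2.2 Definition of the encoders

For a *seed* $x\in\mathbb Z_R$, set
$$Z=\mathrm{diag}\big(e^{2\pi ix\gamma_j/R}\big)_{j<d}\otimes I,\qquad V=ZUZ .$$
We suppress $x$ in the notation and write $\mathbb E$ for the average over $x$. Put $Z_+=Z$, $Z_-=Z^\dagger$, $V_+=V$ and $V_-=V^\dagger$.

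**Definition 2.1.** Let $K_t^\pm=P(V_\pm Q)^t$ for $0\le t<\ell$, and let $K_\ell^\pm=(V_\pm Q)^\ell$. The *encoders* of $U$ are
$$E_\pm\psi=\frac1{\sqrt R}\sum_{x\in\mathbb Z_R}\sum_{t=0}^{\ell}|x,t\rangle\otimes K_t^\pm Z_\pm\psi ,$$
where $t$ is stored in a *clock* register of dimension $L$.

### 2.3 Properties of the encoders

**Lemma 2.2.** For either sign, the following hold.

(i) $\sum_{t=0}^\ell(K_t^\pm)^\dagger K_t^\pm=I$. In particular, $E_\pm$ is an isometry.

(ii) For $t\le\ell$,
$$(V_\pm Q)^tZ_\pm=\sum_{|\mu|=2t+1}e^{\pm2\pi ix\gamma(\mu)/R}\,Y^\pm_{t,\mu}.$$
Here $Y^\pm_{t,\mu}$ is independent of $x$, and its block $(j',j)$ is zero unless both $j$ and $j'$ belong to $\mu$.

(iii) $\mathbb E\|K_\ell^\pm Z_\pm\psi\|^2\le(3/4)^\ell\|\psi\|^2$.

*Proof.* We treat the plus sign. The other case is the same with $U^\dagger$ and $Z^\dagger$.

For every $\phi$, unitarity of $V$ gives
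$$\|(VQ)^t\phi\|^2=\|P(VQ)^t\phi\|^2+\|(VQ)^{t+1}\phi\|^2 .$$
Summing over $t<\ell$ proves (i).

The product $(ZUZQ)^tZ$ has $2t+1$ factors $Z$, and it both begins and ends with $Z$. Expanding each $Z$ into its diagonal blocks proves (ii).

For (iii), let $t<\ell$. The vector $Y^+_{t,\mu}\psi$ has fewer than $2\ell$ nonzero blocks. The corresponding principal submatrix of $H$ has norm at most $2\ell/\sqrt d\le1/2$. Hence
$$\|QY^+_{t,\mu}\psi\|^2\le\tfrac34\|Y^+_{t,\mu}\psi\|^2 .$$
The frequencies $\gamma(\mu)$ are distinct, so Parseval's identity gives
$$\mathbb E\|(VQ)^{t+1}Z\psi\|^2=\sum_\mu\|QY^+_{t,\mu}\psi\|^2\le\tfrac34\,\mathbb E\|(VQ)^tZ\psi\|^2 .$$
Iterating proves (iii). ∎

### 2.4 The halving identity

Let $\omega=e^{2\pi i/L}$, and let $\Phi=(\omega^{-yt}/\sqrt L)_{y,t}$ act on the clock.

**Definition 2.3.** A *halved operator* is an operator $E_+^\dagger ME_-$, where $E_\pm$ are the encoders of some unitary and
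$$M=\Phi T^\dagger\Big(\sum_{x,y}|x,y\rangle\langle x,y|\otimes I_2\otimes U_{x,y}\Big)T\Phi \tag{2.1}$$
for some unitaries $U_{x,y}$ on $s-1$ qubits.

We use the fact that every square contraction is the average of two unitaries. To see this, write each singular value as $(e^{i\varphi}+e^{-i\varphi})/2$.

**Theorem 2.4.** Put $\tau=(3/4)^{\ell/2}$. Every unitary $U$ is within $4\tau+2\ell^2/L$ of the average of two halved operators.

*Proof.* On the range of $P$, define
$$F_t=P(VQ)^tVP,\qquad F(\zeta)=\sum_{t\ge0}F_t\zeta^t\quad(|\zeta|<1).$$

*Step 1: $F(\zeta)$ is a contraction.* For $\xi$ in the range of $P$, let $\phi=(I-\zeta VQ)^{-1}V\xi$. Then $F(\zeta)\xi=P\phi$ and $\phi=V(\xi+\zeta Q\phi)$. Thus
$$\|P\phi\|^2+\|Q\phi\|^2=\|\xi\|^2+|\zeta|^2\|Q\phi\|^2,$$
which gives $\|P\phi\|\le\|\xi\|$.

*Step 2: the middle operator.* The Fejér mean $\sum_{t<L}(1-t/L)F_t\zeta^t$ averages values of $F$ against a nonnegative kernel of mass one. It is therefore a contraction for $|\zeta|<1$, and by continuity for $|\zeta|=1$.

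For each $x$ and $y$, write its value at $\zeta=\omega^y$ as an average of two unitaries. These define two operators of the form (2.1). Their average $\overline M$ is a contraction. For $t,u<\ell$, Fourier inversion shows that the clock block $(t,u)$ of $\overline M$ acts on the range of $P$ as
$$\Big(1-\frac{t+u}L\Big)F_{t+u}.$$

*Step 3: the estimate.* Start from $E_+^\dagger\overline ME_-$. By Lemma 2.2(iii), deleting the clock value $\ell$ from both encoders changes this operator by at most $2\tau$.

Next replace each factor $1-(t+u)/L$ by 1. The difference is an $\ell\times\ell$ block matrix whose blocks have norm at most $2\ell/L$, so the change is at most $2\ell^2/L$.

For $t,u<\ell$, the identity $V(QV)^u=(VQ)^uV$ gives
$$F_{t+u}=K_t^+V(K_u^-)^\dagger .$$
Put $\Delta_\pm=(K_\ell^\pm)^\dagger K_\ell^\pm$. By Lemma 2.2(i), the operator that remains is
$$\mathbb E\,Z^\dagger\sum_{t,u<\ell}(K_t^+)^\dagger F_{t+u}K_u^-Z^\dagger=\mathbb E\,Z^\dagger(I-\Delta_+)V(I-\Delta_-)Z^\dagger .$$
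Since $Z^\dagger VZ^\dagger=U$, this differs from $U$ by
$$-\mathbb E\,Z^\dagger\big(\Delta_+V+(I-\Delta_+)V\Delta_-\big)Z^\dagger .$$
The matrix element of this difference between unit vectors $\chi$ and $\psi$ has modulus at most
$$\mathbb E\|K_\ell^+Z\chi\|+\mathbb E\|K_\ell^-Z^\dagger\psi\|\le2\tau ,$$
by Cauchy–Schwarz and Lemma 2.2(iii). ∎

### 2.5 An exact expansion

We now remove the error by repeatedly approximating the residual, a technique used for states in [10]. Boosting an approximate unitary synthesis to an exact one also appears in [11].

**Theorem 2.5.** Suppose $4\tau+2\ell^2/L\le\delta\le1/2$. Then
$$U=\sum_ea_eO_e,\qquad a_e>0,\qquad\sum_ea_e\le1+3\delta,$$
with $O(d^2)$ terms. Each $O_e$ is of one of two types: a halved operator, or $\sigma\otimes U'$ with $\sigma$ a Pauli string on $g$ qubits and $U'$ a unitary on $\mathcal H$. The weights and types do not depend on $U$.

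*Proof.* By Theorem 2.4, every contraction is within $\delta$ of an average of four halved operators. Put $D_0=U$. Given a contraction $D_j$, choose such an average $\overline O_j$ and set $D_{j+1}=(D_j-\overline O_j)/\delta$, which is again a contraction. Then
$$U=\sum_{j=0}^{2g}\delta^j\,\overline O_j+\delta^{2g+1}D_{2g+1}.$$
Expand $D_{2g+1}=\sum_\sigma\sigma\otimes D_\sigma$ over the $d^2$ Pauli strings. Each $D_\sigma$ is the normalized partial trace of the contraction $(\sigma\otimes I)D_{2g+1}$. It is therefore a contraction, and hence an average of two unitaries. The total weight is at most
$$\frac1{1-\delta}+\delta^{2g+1}d^2\le1+3\delta .\qquad∎$$

**Remark 2.6.** None of $\ell$, $L$, $R$ and the number of terms depends on $\dim\mathcal H$. This independence is what allows short seeds in Theorem 1.1(b).

## 3 Fast quantum algorithm for generalized tensor transforms

Throughout this section $m$ is sufficiently large and $\lambda=(\log^*m)^3$. Every unitary whose copies we implement acts on at most $m^2$ qubits. Implied constants are absolute.

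### 3.1 Templates and their cost

A *template* is a circuit of fixed one- and two-qubit gates together with *angle gates* $\mathrm{diag}(1,e^{i\varphi})$, whose angles are left free. Write
$$\Lambda(U)=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes U .$$
We call its control qubit the *flag*. A flag together with its data register is a *slot*.

**Definition 3.1.** A family $\mathcal F$ of unitaries has *cost* $(\alpha,\beta)$, where $\alpha\ge1$ and $\beta\ge\alpha+m^5$, if for every $1\le B\le2^{m^3}$ there are a template $\mathcal T$ and a real number $c\ge e^{-\beta/B}$ such that:

- $\mathcal T$ has at most $\alpha B+\beta$ gates, of which at most $\beta$ are angle gates;
- for each $U\in\mathcal F$, some choice of angles gives $\langle0|\mathcal T|0\rangle=c\,\Lambda(U)^{\otimes B}$, where $|0\rangle$ refers to the ancillas.

The *amplitude* $c$ is the same for all $U\in\mathcal F$. When templates are combined, each receives fresh ancillas that nothing else touches. In computing the zero-ancilla block, we may therefore replace each template by the operator $c\,\Lambda(U)^{\otimes B}$. The final amplitude is raised to 1 in Section 3.6.

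We use four elementary rules.

1. A fixed circuit with $t$ gates and clean ancillas has cost $(O(t),O(t+m^5))$.
2. Costs add under products and are unchanged under inverses.
3. An extra control adds $O(1)$ to each parameter. Its conjunction with the flag serves as the new flag.
4. The scalars $e^{i\varphi}$ have cost $(O(1),O(m^5))$. Compute the Hamming weight of the flags with $O(B)$ gates, apply an angle gate to each of its at most $m^3+1$ bits, and uncompute. This is Hamming weight phasing [12].

By the Euler decomposition, one-qubit unitaries have cost $(O(1),O(m^5))$. A fixed layout of $O(4^s)$ CNOT and one-qubit gates realizes all $s$-qubit unitaries [2], so these have cost
$$\big(O(4^s),\,O(4^sm^5)\big).\tag{3.1}$$

### 3.2 Sorting and multiplexing

Asharov, Lin and Shi [13, Theorem 1.1] sort $B$ items with $k$-bit keys and $v$-bit payloads by a Boolean circuit of size $O(Bk(k+v)(1+\log^*B)^3)$. Their circuit is in the *indivisible model*: payloads only pass through selector gates, whose settings depend on the keys.

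This gives a quantum sort of the same order of size. For fixed keys, the circuit permutes the payloads. To obtain the inverse permutation, reverse the payload wires, replacing selectors by demultiplexers and fan-outs by XOR gates. We can thus compute the sorted list reversibly and use the inverse permutation to erase the original payloads. The original keys are kept until the sort is undone. For $B\le2^{O(m^3)}$, this takes $O(Bk(k+v)\lambda)$ gates.

**Lemma 3.2 (Multiplexing).** Let $\mathcal F$ act on $v$ qubits and have cost $(\alpha,\beta)$. For integers $1\le k,p\le m^2$, the unitaries
$$\sum_{x\in\{0,1\}^k}|x\rangle\langle x|\otimes U_x,\qquad U_x\in\mathcal F,$$
have cost
$$\big((1+1/p)\alpha+O(k(k+v)\lambda),\;O(p^28^k\beta)\big).$$

*Proof.* Put $B_0=\lceil B/(p2^k)\rceil$ and $D=(p+1)2^k$. For each key $x$, add $B_0$ dummy slots with that key and flag zero. Add further dummies with the largest key until there are $DB_0$ slots.

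Sort by key, using one extra key bit to place dummies after genuine slots with the same key. Cut the sorted list into $D$ groups of length $B_0$. A genuine slot with key $x$ is followed by at least $B_0$ slots with key $x$. Hence the last slot in its group has key $x$.

On each group, run the template for $B_0$ slots, with angles selected by the key of the group's last slot. Each angle gate becomes $2^k$ angle gates and $O(k2^k)$ fixed gates. Every genuine slot then receives the correct unitary, and the dummies are unchanged. Undo the sort and reset the dummies.

The amplitude is $c^D$, and
$$\ln(1/c^D)\le D\beta/B_0\le2p^24^k\beta/B .$$
There are at most $2^kD\beta$ angle gates. The total number of gates is at most
$$\big(\alpha+O(k(k+v)\lambda)\big)DB_0+O(k2^kD\beta).$$
The claim follows from $DB_0\le(1+1/p)B+D$ and $\alpha+k(k+v)\lambda=O(\beta)$. ∎

### 3.3 Amplification and batch repair

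We first recall oblivious amplitude amplification [14, 15] in the form we need. Let $A$ be unitary and let $\Pi,\Pi'$ be projectors. Suppose that $\Pi'A=\cos\theta\,E$ on the range of $\Pi$, where $E$ is an isometry and $0<\theta<\pi/2$. On that range,
$$A=\cos\theta\,E+\sin\theta\,E^\perp$$
for an isometry $E^\perp$ with $\Pi'E^\perp=0$. Define
$$\mathcal G=A(2\Pi-I)A^\dagger(2\Pi'-I).$$

For $\psi$ in the range of $\Pi$, we have $\Pi A^\dagger E\psi=\cos\theta\,\psi$. Therefore $2\Pi'-I$ and $A(2\Pi-I)A^\dagger$ preserve the plane spanned by $E\psi$ and $E^\perp\psi$. They act there as the reflections in the lines through $E\psi$ and $A\psi$. So $\mathcal G$ rotates this plane by $2\theta$, with two consequences.

**(A1)** If $\theta=\pi/(4q)$, then $\mathcal G^{-q}E^\perp=E$.

**(A2)** If $c=\cos\theta$ is known, then $O(1/c)$ uses of $A$, $A^\dagger$ and the reflections implement $E$ exactly. Indeed, rotating an extra ancilla lowers $c$ to $\sin(\pi/(4j+2))$ for some $j=O(1/c)$. The new angle satisfies $(2j+1)\theta=j\pi$, so $\mathcal G^jA=(-1)^jE$ on the range of $\Pi$.

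**Lemma 3.3 (Batch repair).** Let $q\ge1$ be an integer and $\theta=\pi/(4q)$. Let $\mathcal F'$ act on $v$ qubits and have cost $(\alpha,\beta)$. Suppose that for each $U\in\mathcal F$ there is $A_U\in\mathcal F'$ with $\langle0|A_U|0\rangle=\cos\theta\,U$, where $|0\rangle$ refers to a fixed set of work qubits. Then $\mathcal F$ has cost
$$\big((1+3/q)\alpha+O(v\lambda),\;O(q^3\beta)\big).$$

*Proof.* Let $A$ apply $A_U$ when the flag is one, and rotate a work qubit by $\theta$ when the flag is zero. Then $\langle0|A|0\rangle=\cos\theta\,\Lambda(U)$. Let $\Pi=\Pi'$ project onto zero work qubits, so that $E$ applies $\Lambda(U)$ and leaves those qubits zero.

The operators $A$ have cost $(\alpha+O(1),O(\beta))$. The operators $\mathcal G^{-q}$ have cost $(2q\alpha+O(qv),O(q\beta))$. Put $\nu=B\sin^2\theta$ and $B_1=\lceil2\nu\rceil\le B$, and use the following circuit.

1. Apply $A$ to all $B$ slots.
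2. Set a new bit $f_j$ to one if the work qubits of slot $j$ are not all zero.
3. Flip a fresh ancilla if the Hamming weight $|f|$ exceeds $B_1$. These branches then make no contribution to the zero-ancilla block.
4. Sort the slots with $f_j=1$ to the front. Apply $\mathcal G^{-q}$ to the first $B_1$ slots, controlled by their bits $f_j$. Undo the sort.
5. Rotate every $f_j$ by $-\theta$.

Omit for now the amplitudes of the two templates. After step 2, the map applied to the input is
$$\bigotimes_{j=1}^B\big(\cos\theta\,|0\rangle\otimes E+\sin\theta\,|1\rangle\otimes E^\perp\big).$$
By (A1), step 4 changes each $E^\perp$ into $E$ in every branch with $|f|\le B_1$. The contributing part of the map becomes
$$\Big(\sum_{|f|\le B_1}(\cos\theta)^{B-|f|}(\sin\theta)^{|f|}\,|f\rangle\Big)\otimes E^{\otimes B}.$$
After step 5, the zero-ancilla block is exactly
$$\Pr\big[\mathrm{Bin}(B,\sin^2\theta)\le B_1\big]\,\Lambda(U)^{\otimes B}.$$
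These are operator identities, so they also hold for entangled inputs.

By Cantelli's inequality, the probability is at least $\nu/(1+\nu)\ge e^{-1/\nu}$. Including the two templates, the total amplitude $c$ satisfies
$$\ln(1/c)=O(\beta/B+q\beta/\nu)=O(q^3\beta/B).$$
There are $O(q\beta)$ angle gates. The total number of gates is at most
$$(\alpha+O(v\lambda))B+(2q\alpha+O(qv))(2\theta^2B+1)+O(q\beta).$$
Since $4q\theta^2=\pi^2/(4q)<3/q$, the claim follows. ∎

### 3.4 Circuits for the encoders

Let $(\alpha_s,\beta_s)$ denote a cost of the family of all $s$-qubit unitaries.

**Lemma 3.4.** For $w\ge2$, there is a family of cost
$$\big(O(w(\alpha_{r+1}+(w+r)\lambda)),\;w^{O(w)}\beta_{r+1}\big)$$
that contains, for every isometry $J:\mathcal H\to\mathbb C^{2^w}\otimes\mathcal H$, a unitary taking $|0^w\rangle\kappa$ to $J\kappa$ for all $\kappa$.

*Proof.* Write $J=|0\rangle\otimes J_0+|1\rangle\otimes J_1$. Take polar decompositions $J_a=J_a'S_a$, with $J_a'$ an isometry into $\mathbb C^{2^{w-1}}\otimes\mathcal H$ and $S_a\ge0$. Since $S_0^2+S_1^2=I$, the map
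$$|0\rangle\kappa\mapsto|0\rangle S_0\kappa+|1\rangle S_1\kappa$$
extends to a unitary on $r+1$ qubits. Apply it, and then apply $J_a'$ controlled by the new qubit $a$.

Continue recursively, using Lemma 3.2 with $k=1$ and $p=w$ at every stage. The last stage is a single unitary on $r+1$ qubits. Each stage multiplies the first cost parameter by $1+1/w$ and adds $\alpha_{r+1}+O((w+r)\lambda)$. It multiplies the second by $O(w^2)$. There are $w$ stages. ∎

From now on put $w=\log R+\log L+g$ and
$$X=\sqrt\ell\,w\,\big(\alpha_{r+1}+(w+r)\lambda\big).\tag{3.2}$$

**Lemma 3.5.** The encoders $E_\pm$ are realized exactly, with $O(w)$ additional qubits initialized to zero, by a family of cost $(O(X),\,w^{O(w)}\beta_{r+1})$.

*Proof.* Let $\widehat E$ be an encoder followed by the inverse Fourier transform on the seed. Its output has a frequency register and a clock. By Lemma 2.2(ii), their values determine at most one multiset $\mu$, and only input blocks $j\in\mu$ contribute to that component. Let $h'\le4\ell$ be the least power of two with $h'\ge2\ell+1$.

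On input $\psi=\sum_j|j\rangle\psi_j$, perform three operations.

1. Controlled by $j$, apply the isometry $\kappa\mapsto\widehat E(|j\rangle\kappa)$, which uses $w$ new qubits. The result is $\sum_j|j\rangle\otimes\widehat E(|j\rangle\psi_j)$.
2. Controlled by the frequency and clock, permute the old index $j$ so that the members of $\mu$ go into $\{0,\dots,h'-1\}$.
3. Apply Hadamard gates to the lowest $\log h'$ bits of the old index.

The component in which the old index is zero is now $\widehat E\psi/\sqrt{h'}$. By (A2), $O(\sqrt\ell)$ rounds implement $\widehat E$ exactly. A Fourier transform on the seed then gives the encoder.

Step 1 uses Lemma 3.4 and then Lemma 3.2 with $k=g$ and $p=1$. Step 2 is a permutation on at most $2w$ bits. It takes one table lookup to write the image, one to erase the preimage, and a swap. Each lookup is a multiplexed product of one-qubit gates, so it has cost $(O(w^2\lambda),2^{O(w)}m^5)$. The reflections and the Fourier transform are fixed circuits with $O(w^2)$ gates. Adding these costs proves the lemma. ∎

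### 3.5 Algorithm: Batched GTT

Fix $q$ with $q_0\le q\le m$, where $q_0$ is a sufficiently large constant. Put
$$\theta=\frac{\pi}{4q},\qquad\delta=\frac{\theta^2}9 .$$
Choose the least $\ell$ with $4(3/4)^{\ell/2}\le\delta/2$, and the least power of two $L\ge4\ell^2/\delta$. Then $\ell=\Theta(\log q)$ and $\log L=O(\log q)$. Let $s_0$ be the least integer with $2^{s_0}\ge16\ell^2$. For large $q_0$ we have $s_0<q$.

**Algorithm 1: Template for a batch of copies of an $s$-qubit unitary $U$**

1. *Base case.* If $s\le s_0$, use (3.1) and stop.
2. *Expand.* Put $g=\min(s,q)$ and $r=s-g$. Write $U=\sum_ea_eO_e$ as in Theorem 2.5.
3. *Normalize.* Add the terms $I$ and $-I$ with equal weights, so that $\sum_ea_e=1/\cos\theta$.
4. *Combine.* Let $A_U$ prepare $\sum_e\sqrt{a_e\cos\theta}\,|e\rangle$, apply a unitary with zero-ancilla block $O_e$ controlled by $e$, and undo the preparation. Build these operations from Lemmas 3.2, 3.4 and 3.5, using the templates for fewer than $s$ qubits.
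5. *Repair.* Apply Lemma 3.3 to the operators $A_U$.

Step 3 is possible because
$$(1+3\delta)\cos\theta\le(1+\theta^2/3)(1-\theta^2/3)\le1 .$$
Step 4 is a linear combination of unitaries [15]. It gives $\langle0|A_U|0\rangle=\cos\theta\,U$, as step 5 requires.

### 3.6 Computational complexity of Algorithm 1

We have $w=\Theta(g\log q)$, so $q^{O(1)}\le2^{O(w)}$. Each slot has $O(w+s)=O(m\log m)$ qubits, which is within the standing limit $m^2$.

**Lemma 3.6.** For $s_0<s\le m$, Algorithm 1 achieves
$$\alpha_s\le e^{5/q}\alpha_{s-1}+O\big(\sqrt\ell\,w\,(\alpha_{s-g+1}+(w+s)\lambda)\big),\tag{3.3}$$
$$\beta_s\le2^{O(w)}\beta_{s-1}+w^{O(w)}\beta_{s-g+1}.\tag{3.4}$$

*Proof.* Lemma 3.2 with $p=q$ handles the operator $M$ in (2.1). Together with Lemma 3.5, it shows that halved operators are the zero-ancilla blocks of a family of cost
$$\big((1+1/q)\alpha_{s-1}+O(X),\;2^{O(w)}\beta_{s-1}+w^{O(w)}\beta_{r+1}\big).$$
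The terms $\sigma\otimes U'$, which include $\pm I$, have cost $(\alpha_{r+1}+O(g),O(g\beta_{r+1}))$.

Encode $e$ in $O(g)$ bits, the first of which gives the type of $O_e$. Multiplex each of the two families over $e$ with $p=q$, and control each by the type bit. The preparation of the register $e$ has cost $(O(g^2\lambda),g^{O(g)}m^5)$, by Lemma 3.4 with trivial $\mathcal H$.

The operators $A_U$ therefore have first cost parameter $(1+1/q)^2\alpha_{s-1}+O(X)$. Lemma 3.3 and the inequality $(1+1/q)^2(1+3/q)\le e^{5/q}$ give (3.3). Multiplexing over $e$ and repairing multiply the second parameter by $q^{O(1)}2^{O(g)}\le2^{O(w)}$, which gives (3.4). ∎

*Proof of Theorem 1.1.* We solve the two recurrences and then remove the amplitude.

*First parameter, $s\le q$.* By (3.1), $\alpha_1=O(1)$ and $\alpha_s=O(\ell^4)$ for $s\le s_0$. For $s_0<s\le q$ we have $g=s$, so (3.3) gives
$$\alpha_s\le e^{5/q}\alpha_{s-1}+O(\ell^{5/2}q^2\lambda).$$
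At most $q$ factors $e^{5/q}$ accumulate. Hence
$$\alpha_s=O(q^3\ell^{5/2}\lambda)=O(m^3\log^3m)\qquad(s\le q).\tag{3.5}$$

*First parameter, $s>q$.* Here $g=q$ and $\sqrt\ell\,w=O(q\log^{3/2}q)$. For large $q_0$, (3.3) implies
$$\alpha_s\le e^{5/q}\alpha_{s-1}+q^2(\alpha_{s-q+1}+m^2).$$
Put $\rho=q^{4/q}$. For large $q_0$,
$$e^{5/q}\rho^{-1}+2q^2\rho^{1-q}\le\Big(1-\frac1q\Big)+\frac4{q^2}\le1 .$$
Induction starting from (3.5) gives, for an absolute constant $C_1\ge1$,
$$\alpha_s\le C_1m^4\rho^s\qquad(s\le m).\tag{3.6}$$

*Second parameter.* By (3.4), there is $\Gamma=2^{O(q\log q)}$ with
$$\beta_s\le\Gamma\beta_{s-1}+\Gamma^{\log q}\beta_{s-g+1}.$$
Let $\beta_*=O(\ell^4m^5)$ bound $\beta_s$ for $s\le s_0$. We claim that $\beta_s\le\beta_*(2\Gamma)^{s+q}$.

In the inductive step, $\beta_{s-g+1}\le\beta_*(2\Gamma)^{s+1}$. This follows from the hypothesis when $g=q$, and from $\beta_1\le\beta_*$ when $g=s$. Since $\log q\le q-2$, each term of the recurrence is at most half the claimed bound. Therefore
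$$\beta_m\le2^{O(mq\log q)}.\tag{3.7}$$

*Removing the amplitude.* Take $B=\lceil\beta_m\rceil$, which is at most $2^{m^3}$ for large $q_0$. The template for $B$ slots has $O(\alpha_mB)$ gates and amplitude $c\ge1/e$. Apply (A2) to this whole circuit. The reflection about zero ancillas takes a number of gates linear in the number of ancillas, which is $O(\alpha_mB)$. We obtain an exact circuit for $\Lambda(W)^{\otimes B}$ with $O(\alpha_mB)$ gates and clean ancillas.

Split the $n$ factors into $\lceil n/B\rceil$ batches. Set the flags of genuine factors to one, and pad the last batch with slots whose flags are zero. Reset the flags afterwards. Since $\alpha_m\le\beta_m$,
$$\mathrm{size}(W^{\otimes n})=O(\alpha_mn+\beta_m^2).$$

Part (a) follows from (3.5) and (3.7) with $q=m$. For $m<q_0$ it follows from separate synthesis. Part (b) follows from (3.6) and (3.7).

For (c), choose $q\ge q_0$ with $q=O(\varepsilon^{-1}\log(1/\varepsilon))$ and $4(\log q)/q\le\varepsilon/2$. Then $m^4q^{4m/q}=O_\varepsilon(b^\varepsilon)$ and $q\log q=O(\varepsilon^{-1}\log^2(1/\varepsilon))$. If $m\ge q$, apply (b). Otherwise separate synthesis uses $O_\varepsilon(n)$ gates. ∎

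## 4 Applications of the generalized tensor transform circuits

Let $S$ denote any of the upper bounds in Theorem 1.1. It applies to both $G_N$ and $G_N^\dagger$.

### 4.1 Quantum state compression

The fully quantum protocol of [1] applies $G_N$, flags $k$ known basis states and relabels them by $\lceil\log k\rceil$ qubits. The receiver inverts the relabeling and applies $G_N^\dagger$. Flagging and relabeling take $O(nm)$ gates per retained state, and $nm=\Theta(\log N)$. The total is
$$2S+O(k\log N),$$
in place of $O(b^2\log_bN+k\log N)$. The success probability and fidelity are unchanged because our circuits are exact.

### 4.2 Quantum digital signal filtering

The filter of [1] applies $G_N$, compares the index with a cutoff and applies $G_N^\dagger$. The comparison takes $O(\log N)$ gates, so the filter takes $2S+O(\log N)$. For $n\ge2^{Cm^2\log m}$, this is
$$O\big(\log N\cdot m^2\log^3m\big)$$
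for every base matrix.

### 4.3 Several base matrices

Shukla and Vedula also suggest products $W_1\otimes\cdots\otimes W_n$ of different matrices. Suppose that only $t$ distinct $b\times b$ matrices occur. Applying Theorem 1.1 to each group of equal factors leaves the term linear in $n$ unchanged. Only the additive term is multiplied by $t$.

## 5 Conclusion

Every generalized tensor transform with sufficiently many factors has an exact circuit whose cost per factor is polylogarithmic in the base. In the language of mass production, every $m$-qubit unitary satisfies
$$\lim_{n\to\infty}\frac{\mathrm{size}(W^{\otimes n})}n=O(m^3\log^3m),$$
where the limit exists by subadditivity. This answers Kretschmer's question in his exact circuit model. For any fixed $\varepsilon>0$, a cost of $O(b^\varepsilon)$ per factor is reached with $\mathrm{poly}(b)$ factors.

The results are asymptotic in $b$, and the batch sizes are far beyond practical use. They bound quantum circuit size and leave the classical operation count of the GTT unchanged. Two questions remain open: whether $\mathrm{poly}(b)$ factors suffice for a polylogarithmic cost per factor, and where the worst-case limiting cost lies between $m$ and $m^{3+o(1)}$.
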